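\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\round}{round}
\def\Lip{{\rm Lip}}
\def\calA{\mathcal{A}}
\def\calB{\mathcal{B}}
\def\calE{\mathcal{E}}
\def\calF{\mathcal{F}}
\def\calM{\mathcal{M}}
\def\calU{\mathcal{U}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}

\numberwithin{equation}{section}

\begin{document}

\title{Quantization for spectral super-resolution\\ with optimal exponents}
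\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the best exponential rate at which noise-shaping quantization can encode a measure with $S$ separated atoms, given $M$ Fourier measurements and $K\geq 2$ levels for each real and imaginary part. In terms of the oversampling ratio $\lambda\approx M\Delta/4$, where $\Delta$ is the separation, G\"unt\"urk and Li obtained the accuracy $O(M^{1/4}\lambda^{5/4}K^{-\lambda/2})$ for arbitrary amplitudes and $O(M^{3/2}\lambda^{1/2}K^{-\lambda})$ for amplitudes bounded away from zero. We improve these bounds to $O(\lambda K^{-2\lambda})$ and $O(M^{4/3}K^{4/3-8\lambda/3})$ respectively. More precisely, up to polynomial factors in $M$ and $K$, beta-quantization achieves the accuracy $K^{-M/(2S)}$ for every separation and arbitrary amplitudes. No stable quantizer with a fixed noise-shaping matrix does better if its decoder tolerates a small overshoot of the state variable. For amplitudes bounded away from zero, a beta-quantizer which changes the routing of its samples once passes this barrier and achieves $K^{-2M/(3S)}$. This exponent is optimal among all encoders.
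\end{abstract}

\noindent {\bf Keywords:} Quantization, super-resolution, noise shaping, metric entropy, Capon estimator

\medskip
\noindent {\bf MSC2020:} 94A12, 94A20, 41A46

\section{Introduction}

A converter that records finitely many digits can tell apart only finitely many signals, so its accuracy is limited by the metric entropy of the signal class. In principle the limit is attained by searching an optimal net for the point closest to the input. Practical converters are far more restricted. A {\it noise-shaping quantizer} reads the samples one at a time, adds to each a linear combination of earlier rounding errors, and rounds the sum to a small alphabet. It is natural to ask how much accuracy is given up in exchange for this simplicity.

For signals in a known linear space, the loss can be very small. Building on the beta-encoders of \cite{DDGV}, Chou and G\"unt\"urk \cite{CG} introduced {\it distributed beta-quantization} and proved that it comes arbitrarily close to the entropy exponent for large Gaussian frames. For sparse vectors, exponential error decay has been obtained by noise shaping (e.g.\ \cite{HS}) and by adaptive thresholds (e.g.\ \cite{BFNPW}), without identifying the best constant in the exponent.

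We study this question for spectral super-resolution. Let $\T:=\R/\Z$, with its usual distance $|\cdot|_\T$, and let $e_k(t):=\exp(-2\pi ikt)$. The unknown is an atomic measure, and the data are its Fourier coefficients,
\[
\mu=\sum_j a_j\delta_{t_j},
\qquad
\calF_M\mu:=\Big(\sum_j a_je_k(t_j)\Big)_{k=0}^{M-1}\in\C^M .
\]
Fix $0<\Delta\leq 1/2$, an integer $1\leq S\leq 1/\Delta$, and $0<B\leq A$. We write $\calM_0$ for the class of complex measures with at most $S$ atoms, at mutual distances at least $\Delta$, such that $\sum_j|a_j|\leq A$. The subclass $\calM_B$ consists of those with exactly $S$ atoms and $\min_j|a_j|\geq B$. A scheme consists of an alphabet $\calA\subseteq\C$ with $K^2$ elements, a quantizer $Q\colon\C^M\to\calA^M$, and a decoder $D$. Given a distortion function $\calE$, a class $\calM$, and one scheme for each $M$, we call
\[
\liminf_{M\to\infty}\ -\frac1M\log_K\ \sup_{\mu\in\calM}\calE\big(\mu,D(Q(\calF_M\mu))\big)
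\]
the {\it exponent} of these schemes.

To our knowledge, the best bounds for noise shaping in this problem are still those of G\"unt\"urk and Li \cite[Theorems 3.4 and 4.4]{GL}. They are expressed through the {\it oversampling ratio}, the largest integer $\lambda$ with
\begin{equation}
\label{eq:lambda}
\lfloor M/\lambda\rfloor\geq 1+4/\Delta,
\end{equation}
and appear in the first two rows of Table \ref{table1}. The other two rows are our results. We use the same classes, the same form of alphabet and the same distortion functions as in \cite{GL}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}
\hline
Method & Class & Distortion & Guaranteed exponent\\ \hline
TV-min/BLASSO \cite{GL} & $\calM_0$ & $O(M^{1/4}\lambda^{5/4}K^{-\lambda/2})$ & less than $\Delta/8$\\ \hline
ESPRIT \cite{GL} & $\calM_B$ & $O(M^{3/2}\lambda^{1/2}K^{-\lambda})$ & less than $\Delta/4$\\ \hline
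Fixed schedule, Theorem \ref{thm:fixed} & $\calM_0$ & $O(\lambda K^{-2\lambda})$ & $1/(2S)\geq\Delta/2$\\ \hline
One switch, Theorem \ref{thm:switch} & $\calM_B$ & $O(M^{4/3}K^{4/3-8\lambda/3})$ & $2/(3S)\geq 2\Delta/3$\\ \hline
\end{tabular}
\caption{Accuracy of beta-quantization. The implicit constants do not depend on $M$, $K$ or $\lambda$. Ours are polynomial in $1/\Delta$, $A$ and $A/B$.}
\label{table1}
\end{table}

Both new exponents are sharp, and they reflect two different dimension counts. A measure in $\calM_B$ has $3S$ real parameters, and a scheme has $2M$ digits in base $K$. Hence no scheme has an exponent above $2/(3S)$ (Theorem \ref{thm:entropy}). A quantizer with a fixed noise-shaping matrix, however, must resolve the tangent directions at all measures at once. As the phases of the amplitudes vary, these directions fill a space of dimension $4S$. We prove that this limits the exponent to $1/(2S)$, for every stable choice of the matrix and every decoder that allows some margin in the state variable (Theorem \ref{thm:barrier}).

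Our main result closes the gap between the two counts. We run $4S$ scalar beta-encoders in parallel for $O(\log M)$ rounds. The digits produced so far determine a rough estimate of $\mu$, and hence of its tangent space. We then turn off $S$ of the encoders and send all further samples to the other $3S$. The analog recursion is unchanged, and the only decision is made digitally, from digits that have already been emitted.

Part of the gain over \cite{GL} can be obtained by inserting known recovery theorems into the general principle of \cite[Section 5]{GL}. The separation constant for TV-min was lowered in \cite{FG}. The bounds for the matrix pencil method and ESPRIT in \cite{Moitra,LLF} apply with little more than $2/\Delta$ samples when the amplitudes are bounded below, which leads to an exponent near $\Delta/2$ on $\calM_B$. Lipschitz stability of the inverse problem was proved in \cite{Diederichs,HK}, and optimal noise sensitivity of a MUSIC algorithm in \cite{FLL}, under stronger separation. Theorem \ref{thm:fixed} provides an explicit decoder that needs only $2S$ condensed samples and no lower bound on the amplitudes. By Theorem \ref{thm:barrier}, no substitution of this kind can reach the exponent of Theorem \ref{thm:switch}.

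Section \ref{sec:quan} describes the quantizer. Section \ref{sec:fixed} treats the fixed schedule and Section \ref{sec:switch} the switched one. Section \ref{sec:lower} contains the two lower bounds and states what they leave open.

\section{Proposed quantization method}
\label{sec:quan}

\subsection{Basic notation}

The letter $C$ denotes a universal constant which may change from line to line, while $C_1,C_2,C_*$ are fixed universal constants. The first distortion function of \cite{GL} is the metric
\[
\calE_\Lip(\mu,\tilde\mu):=\sup\Big\{\Big|\int\varphi\,d(\mu-\tilde\mu)\Big|\colon \|\varphi\|_\infty\leq1,\ \varphi\text{ is $1$-Lipschitz on }\T\Big\}.
\]
The second applies when $\mu$ and $\tilde\mu=\sum_j\tilde a_j\delta_{\tilde t_j}$ both have $S$ atoms. With the atoms labeled so as to minimize the first term, it is
\[
\calE_{\infty,2}(\mu,\tilde\mu):=\max_j|t_j-\tilde t_j|_\T+\|a-\tilde a\|_2/\|a\|_2 .
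\]
If the atoms of $\tilde\mu$ are indexed by a subset $J$ of the indices of $\mu$, then the triangle inequality gives
\begin{equation}
\label{eq:match}
\calE_\Lip(\mu,\tilde\mu)\leq\sum_{j\in J}\big(|a_j-\tilde a_j|+|a_j|\,|t_j-\tilde t_j|_\T\big)+\sum_{j\notin J}|a_j| .
\end{equation}
In particular, $\calE_\Lip\leq\sqrt S A\,\calE_{\infty,2}$ for $\mu\in\calM_B$, whenever the right side is defined.

Let $\phi_n(t):=(e_k(t))_{k=0}^{n-1}$, and for a finite set $T\subseteq\T$, let $\Phi_n(T)$ be the matrix with columns $\phi_n(t)$, $t\in T$. We will use the elementary bounds
\begin{equation}
\label{eq:elementary}
\|\phi_n'(t)\|_2\leq4n^{3/2}
\quad\text{and}\quad
|e_1(s)-e_1(t)|\geq4|s-t|_\T .
\end{equation}

\subsection{Conditioning of Fourier matrices}

Our schemes depend on an integer $n\geq S$. Taking $n=S$ gives the best exponent, while a larger $n$ may give a better constant. Fix a number $\kappa\geq1$ such that
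\begin{equation}
\label{eq:kappa}
\|\alpha\|_1\leq\kappa\,\|\Phi_n(T)\alpha\|_2
\end{equation}
for all $\Delta$-separated $T$ with $|T|\leq S$ and all $\alpha\in\C^{|T|}$, and set
\[
\Gamma:=Sn^3\kappa^4,\qquad r:=\frac1{10\kappa n^{3/2}} .
\]
Inequality \eqref{eq:kappa} has two consequences for any such $T=\{t_j\}$. First, applying it to a vector with nonzero entries $1$ and $-1$ and using \eqref{eq:elementary}, we get
\begin{equation}
\label{eq:5r}
|t_j-t_k|_\T\geq5r\quad\text{for }j\neq k .
\end{equation}
Second, the least singular value of $\Phi_n(T)$ is at least $1/\kappa$, so for each $j$ there is $x^{(j)}\in\C^n$ with
\begin{equation}
\label{eq:lagrange}
\phi_n(t_k)^\top x^{(j)}=\delta_{jk}\ \text{ for all }k,
\qquad \|x^{(j)}\|_2\leq\kappa .
\end{equation}

\begin{lemma}
\label{lem:kappa}
Inequality \eqref{eq:kappa} holds with
\begin{enumerate}[(a)]\itemsep0em
\item $\kappa=S(2\Delta)^{1-S}$ for every $n\geq S$,
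\item $\kappa=\sqrt S$ if $n\geq1/\Delta$,
\item $\kappa=2nS$ if $n=\lfloor1/\Delta\rfloor$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_j:=e_1(t_j)$, and measure polynomials by the $\ell^2$ norm of their coefficients. Suppose that for each $j$, some polynomial of degree less than $n$ and norm at most $\Lambda$ takes the values $\delta_{jk}$ at the points $z_k$. Then $|\alpha_j|\leq\Lambda\|\Phi_n(T)\alpha\|_2$, so \eqref{eq:kappa} holds with $S\Lambda$. The Lagrange polynomial $\prod_{k\neq j}(z-z_k)/(z_j-z_k)$ is bounded by $(2\Delta)^{1-S}$ on the unit circle, and (a) follows.

For the other parts we use Diederichs' refinement \cite[Theorem 3.2]{Diederichs} of an inequality of Moitra \cite{Moitra}: for $\Delta$-separated $T$ and $m\geq2$,
\[
\|\Phi_m(T)\alpha\|_2^2\geq(m+1-1/\Delta)\|\alpha\|_2^2 .
\]
The case $m=n$ gives (b). For (c), the case $m=n+1$ yields a polynomial $f$ of degree at most $n$ and norm at most $1$ with $f(z_k)=\delta_{jk}$. If the degree is less than $n$, we keep $f$. Otherwise, as at most $n-1$ of its roots are prescribed, we can write $f=(z-\zeta)g$ where $g(z_k)=0$ for all $k\neq j$. With coefficients out of range set to zero, for $0\leq k<n$ we have
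\[
g_k=\sum_{l=1}^{n}\zeta^{l-1}f_{k+l}
\qquad\text{and, if }\zeta\neq0,\qquad
g_k=-\sum_{l=0}^{n-1}\zeta^{-l-1}f_{k-l}.
\]
Hence $g$ has norm at most $n/\max(1,|\zeta|)$. The polynomial $(z_j-\zeta)g$ has the required values, degree $n-1$, and norm at most $2n$.
\end{proof}

\subsection{Beta-encoding with a schedule}
\label{sec:beta}

We identify $\C^M$ with $\R^{2M}$ by listing real and imaginary parts alternately. The real coordinates of $y=\calF_M\mu$ are then
\[
y_k=\Re\int g_k\,d\mu\quad(0\leq k<2M),
\qquad\text{where}\quad g_{2k}:=e_k,\quad g_{2k+1}:=-ie_k .
\]
For an integer $p\geq1$, we use the parameters from \cite{CG,GL},
\[
\beta:=\frac{K(p+1)}{p+2}\geq\frac43,\qquad
\delta:=\frac{(p+2)A}{K},\qquad
\calA_\R:=\delta\,\{-K+1,-K+3,\dots,K-1\},
\]
and the alphabet $\calA:=\calA_\R+i\calA_\R$.

A {\it schedule} assigns each index $k$ to one of $4n$ {\it channels}, labeled $0,\dots,4n-1$. Let $k^-$ be the latest index before $k$ that went to the same channel, with $u_{k^-}:=0$ if there is none. With $\round$ denoting a nearest point of $\calA_\R$, the quantizer is the recursion
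\begin{equation}
\label{eq:recursion}
q_k:=\round(y_k+\beta u_{k^-}),\qquad u_k:=y_k+\beta u_{k^-}-q_k .
\end{equation}
Thus $y-q=Hu$ for a lower triangular matrix $H$ with unit diagonal that is determined by the schedule. Rounding moves a point of $[-K\delta,K\delta]$ by at most $\delta$, and $A+\beta\delta=K\delta$. By induction, $|u_k|\leq\delta$ for every schedule and every input with $\max_k|y_k|\leq A$. All our error estimates use only the weaker bound
\begin{equation}
\label{eq:margin}
\max_k|u_k|\leq2\delta .
\end{equation}

For $1\leq L\leq p$, define
\begin{equation}
\label{eq:eps}
\epsilon(L):=3\delta\beta^{1-L}=3(p+1)A\beta^{-L}\leq17pAK^{-L},
\end{equation}
where we used $(K/\beta)^{L}\leq{\rm e}$. If $k_0<\dots<k_{L-1}$ are the first $L$ indices sent to channel $c$, we put
\[
f_c:=\sum_{l<L}\beta^{-l}g_{k_l},\qquad v_c:=\sum_{l<L}\beta^{-l}q_{k_l}.
\]
The sum $\sum_{l<L}\beta^{-l}(y_{k_l}-q_{k_l})$ telescopes to $\beta^{1-L}u_{k_{L-1}}$, and therefore
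\begin{equation}
\label{eq:channel}
\Big|\Re\int f_c\,d\mu-v_c\Big|\leq\frac23\,\epsilon(L).
\end{equation}

The {\it cyclic schedule} sends $k$ to channel $k\bmod4n$. It gives the quantizer of \cite{GL} with block length $2n$. In this case $f_c=w_Lg_c$, where $w_L:=\sum_{l<L}\beta^{-l}e_{2nl}$. Setting $\xi_k:=v_{2k}+iv_{2k+1}$ for $0\leq k<2n$, we recover the observation on which \cite{GL} is based:
\begin{equation}
\label{eq:condense}
\|\xi-\calF_{2n}(w_L\mu)\|_\infty\leq\epsilon(L).
\end{equation}
Since $\beta\geq4/3$, summing the geometric series and differentiating term by term give
\begin{equation}
\label{eq:w}
1/7\leq|w_L|\leq4,\qquad |w_L'|\leq Cn,\qquad |w_L''|\leq Cn^2 .
\end{equation}

\section{Quantization with a fixed schedule}
\label{sec:fixed}

\subsection{Preliminaries}

Let $\nu=\sum_jb_j\delta_{t_j}$, with all $b_j\neq0$, have a $\Delta$-separated support $T$ of at most $S$ points. Suppose that we know $\xi\in\C^{2n}$ and $\epsilon>0$ with $\|\xi-\calF_{2n}\nu\|_\infty\leq\epsilon$. As in single-snapshot MUSIC \cite{LF}, we form the Hankel matrix
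\[
X:=(\xi_{k+l})_{0\leq k\leq n,\ 0\leq l<n}.
\]
In operator norm, it is within $\tau:=2n\epsilon$ of $X_0:=\Phi_{n+1}(T)\diag(b)\Phi_n(T)^\top$.

Some amplitudes may be below the noise level, so the range of $X_0$ cannot be estimated. We use instead a regularized form of Capon's function \cite{Capon} (see \cite{CHKW} for related polynomials built from moment matrices). Define $P\geq0$ by
\begin{align*}
P(t)^2&:=2\kappa^2\min_{x\in\C^n}\big(\|\phi_{n+1}(t)-Xx\|_2^2+\tau^2\|x\|_2^2\big)\\
&\phantom{:}=2\kappa^2\tau^2\,\phi_{n+1}(t)^*(XX^*+\tau^2I_{n+1})^{-1}\phi_{n+1}(t).
\end{align*}
The next lemma shows that $P$ locates each atom with an error inversely proportional to the amplitude of that atom. We use the convention $\dist(t,\emptyset):=1/2$.

\begin{lemma}
\label{lem:capon}
We have $\dist(t,T)\leq P(t)$ for all $t\in\T$, and $P(t_j)\leq4\kappa^2n\epsilon/|b_j|$ for all $j$.
\end{lemma}

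\begin{proof}
By \eqref{eq:lagrange}, the vector $x=x^{(j)}/b_j$ satisfies $X_0x=\phi_{n+1}(t_j)$. Thus $P(t_j)\leq2\kappa\tau\|x\|_2\leq2\kappa^2\tau/|b_j|$, which is the second claim.

For the first, let $x$ attain the minimum at $t$ and put $\eta:=\phi_{n+1}(t)-X_0x$. Then
\[
\|\eta\|_2\leq\|\phi_{n+1}(t)-Xx\|_2+\tau\|x\|_2\leq P(t)/\kappa .
\]
Writing $z=e_1(t)$, $z_j=e_1(t_j)$ and $X_0x=\Phi_{n+1}(T)\alpha$, we have
\[
z^k=\sum_j\alpha_jz_j^k+\eta_k\qquad(0\leq k\leq n).
\]
Subtracting $z$ times each equation from the next gives $\sum_j\alpha_j(z_j-z)z_j^k=z\eta_k-\eta_{k+1}$ for $0\leq k<n$. By \eqref{eq:elementary} and \eqref{eq:kappa},
\[
4\dist(t,T)\|\alpha\|_1\leq\sum_j|\alpha_j||z_j-z|\leq2\kappa\|\eta\|_2 .
\]
The equation for $k=0$ gives $1\leq\|\alpha\|_1+\|\eta\|_2$. Multiplying this by $\dist(t,T)\leq1/2$, we obtain $\dist(t,T)\leq\frac12(\kappa+1)\|\eta\|_2\leq P(t)$.
\end{proof}

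The {\it Capon decoder} works as follows. Start from the compact set $\{P\leq r\}$. Select a minimizer of $P$ on it, delete the open arc of radius $3r$ around that point, and repeat until nothing remains. With $\tilde T$ the set of selected points, return the measure on $\tilde T$ with amplitudes
\[
\tilde b:=\Phi_n(\tilde T)^\dagger\xi',\qquad \xi':=(\xi_0,\dots,\xi_{n-1}),
\]
where $\dagger$ is the pseudo-inverse. If $\tilde T$ is empty, return zero.

\begin{proposition}
\label{prop:capon}
The output can be written as $\sum_{j\in J}\tilde b_j\delta_{\tilde t_j}$ for a subset $J$ of the indices of $\nu$, where $|t_j-\tilde t_j|_\T\leq r$ and
\[
\sum_{j\in J}\big(|b_j-\tilde b_j|+n|b_j|\,|t_j-\tilde t_j|_\T\big)+\sum_{j\notin J}|b_j|\leq122\,\Gamma\epsilon .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:capon}, $\{P\leq r\}$ is the union of the sets $W_j:=\{t\colon P(t)\leq r,\ |t-t_j|_\T\leq r\}$. Each has diameter at most $2r$, and by \eqref{eq:5r} they are at mutual distances at least $3r$. The decoder therefore selects exactly one minimizer $\tilde t_j$ from each nonempty $W_j$. Let $J$ be the set of these indices.

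If $j\in J$, then $P(\tilde t_j)\leq P(t_j)$, because either $t_j\in W_j$ or $P(t_j)>r$. Moreover, $|t_j-\tilde t_j|_\T=\dist(\tilde t_j,T)$. If $j\notin J$, then $P(t_j)>r$. Lemma \ref{lem:capon} now gives
\begin{equation}
\label{eq:graded}
|b_j|\,|t_j-\tilde t_j|_\T\leq4\kappa^2n\epsilon\quad(j\in J),
\qquad
|b_j|\leq40\kappa^3n^{5/2}\epsilon\quad(j\notin J).
\end{equation}

We turn to the amplitudes. For $\alpha\in\C^J$, inequalities \eqref{eq:elementary} and \eqref{eq:kappa} imply
\[
\|\alpha\|_1\leq\kappa\|\Phi_n(\tilde T)\alpha\|_2+4\kappa n^{3/2}r\|\alpha\|_1,
\quad\text{so that}\quad
\|\alpha\|_1\leq2\kappa\|\Phi_n(\tilde T)\alpha\|_2 .
\]
The vector $\Phi_n(\tilde T)(\tilde b-b_J)$ is an orthogonal projection of $\xi'-\Phi_n(\tilde T)b_J$. By \eqref{eq:graded}, the latter has norm at most
\[
\sqrt n\,\epsilon+4n^{3/2}\sum_{j\in J}|b_j|\,|t_j-\tilde t_j|_\T+\sqrt n\sum_{j\notin J}|b_j|\leq41S\kappa^3n^3\epsilon .
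\]
Hence $\|\tilde b-b_J\|_1\leq82\,\Gamma\epsilon$. The other terms contribute at most $40\,\Gamma\epsilon$ by \eqref{eq:graded}.
\end{proof}

The proof also shows that each $\tilde t_j$ is a local minimizer of $P^2$, which is a trigonometric polynomial of degree at most $n$. Thus the decoder requires only linear algebra and the roots of one polynomial of degree at most $2n$.

\subsection{Noise-shaping quantization for the Capon decoder}

Suppose the first $4nL$ real samples are quantized with the cyclic schedule, where $1\leq L\leq p$. Let $D_L$ be the decoder that computes $\xi$ from these digits, applies the Capon decoder with $\epsilon=\epsilon(L)$, and, as in \cite{GL}, divides the resulting measure by $w_L$.

\begin{lemma}
\label{lem:coarse}
For every $\mu\in\calM_0$, the output of $D_L$ has the form $\sum_{j\in J}\tilde a_j\delta_{\tilde t_j}$, where $|t_j-\tilde t_j|_\T\leq r$ and
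\[
\sum_{j\in J}\big(|a_j-\tilde a_j|+|a_j|\,|t_j-\tilde t_j|_\T\big)+\sum_{j\notin J}|a_j|\leq C\,\Gamma\epsilon(L).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:condense}, Proposition \ref{prop:capon} applies with $b_j=w_L(t_j)a_j$. We have
\[
w_L(\tilde t_j)(\tilde a_j-a_j)=\tilde b_j-b_j+a_j\big(w_L(t_j)-w_L(\tilde t_j)\big).
\]
Hence \eqref{eq:w} gives $|a_j|\leq7|b_j|$ and $|a_j-\tilde a_j|\leq7|b_j-\tilde b_j|+Cn|b_j|\,|t_j-\tilde t_j|_\T$. Summing over $j$ proves the lemma.
\end{proof}

\begin{theorem}
\label{thm:fixed}
There is a universal constant $C$ with the following property. Let $K\geq2$, $n\geq S$, $M\geq2n$, and $p=L=\lfloor M/(2n)\rfloor$. Let $Q$ be the quantizer \eqref{eq:recursion} with the cyclic schedule. For every $\mu\in\calM_0$, the measure $\tilde\mu:=D_L(Q(\calF_M\mu))$ satisfies
\[
\calE_\Lip(\mu,\tilde\mu)\leq C\,\Gamma A\,LK^{-L}.
\]
If $\mu\in\calM_B$ and the right side is less than $B$, then $\tilde\mu$ has exactly $S$ atoms and
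\[
\calE_{\infty,2}(\mu,\tilde\mu)\leq C\,\Gamma AB^{-1}LK^{-L}.
\]
\end{theorem}

\begin{proof}
The first bound follows from Lemma \ref{lem:coarse}, \eqref{eq:match} and \eqref{eq:eps}. Under the additional hypothesis, the sum in Lemma \ref{lem:coarse} is less than $B$, so $J$ contains every index and no $\tilde a_j$ vanishes. By \eqref{eq:5r}, the labeling in that lemma is the optimal one. The second bound follows because $|a_j|\geq B$ and $\|a\|_2\geq B$.
\end{proof}

\begin{remark}
For $n=\lfloor1/\Delta\rfloor$, condition \eqref{eq:lambda} gives $M\geq4n\lambda$, so $L\geq2\lambda$. Lemma \ref{lem:kappa}(c) allows $\Gamma=16S^5n^7$, and we obtain the bound $O(\lambda K^{-2\lambda})$ in Table \ref{table1}. For $n=\lceil1/\Delta\rceil$, one can take $\Gamma=S^3n^3$.

For $n=S$, the exponent is $1/(2S)$ and we can take $\Gamma=S^8(2\Delta)^{4-4S}$. No relation between $M$ and $\Delta$ is required. For instance, with $K=2$, the accuracy $A\Delta$ is reached with $M=O(S^2\log(1/\Delta))$ samples, whereas \eqref{eq:lambda} requires $M>4/\Delta$.
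\end{remark}

\section{Quantization with one switch}
\label{sec:switch}

\subsection{Preliminaries}

We describe a measure with $S$ atoms by $\theta=(a,t)\in\C^S\times\R^S\cong\R^{3S}$, and use the norm
\[
\|(a,t)\|:=\sum_{j=1}^S\big(|a_j|+B|t_j|\big).
\]
Given $L_0\geq1$, write $w:=w_{L_0}$. The quantities measured by the first $L_0$ rounds of the cyclic schedule define a map $F^0\colon\R^{3S}\to\R^{4n}$,
\[
F^0_c(\theta):=\Re\sum_{j=1}^Sa_j\,(wg_c)(t_j)\qquad(0\leq c<4n).
\]
We first bound its derivative $dF^0$ from below, using Hermite interpolation.

\begin{lemma}
\label{lem:jacobian}
If $\theta$ describes a measure in $\calM_B$, then $\|h\|\leq C\,\Gamma\|dF^0(\theta)h\|_\infty$ for all $h\in\R^{3S}$.
\end{lemma}

\begin{proof}
Write $h=(\dot a,\dot t)$ and $E:=\|dF^0(\theta)h\|_\infty$. Define
\[
\alpha_j:=\dot a_jw(t_j)+a_j\dot t_jw'(t_j),\qquad
\gamma_j:=a_j\dot t_jw(t_j),\qquad
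\Lambda(f):=\sum_j\big(\alpha_jf(t_j)+\gamma_jf'(t_j)\big).
\]
The entries of $dF^0(\theta)h$ are the real and imaginary parts of $\Lambda(e_k)$ for $0\leq k<2n$. So if $f$ is in the span of $e_0,\dots,e_{2n-1}$, then $|\Lambda(f)|$ is at most $2E$ times the $\ell^1$ norm of the coefficients of $f$.

Let $\ell_j(t):=\phi_n(t)^\top x^{(j)}$, with $x^{(j)}$ from \eqref{eq:lagrange}. Then $|\ell_j'|\leq4n^{3/2}\kappa$. The square $\ell_j^2$ is in the span of $e_0,\dots,e_{2n-2}$, its coefficients have $\ell^1$ norm at most $n\kappa^2$, and it has a double zero at each $t_k$ with $k\neq j$. Testing $\Lambda$ on $(e_1-e_1(t_j))\ell_j^2$ and on $\ell_j^2$ gives
\[
2\pi|\gamma_j|\leq4n\kappa^2E
\quad\text{and}\quad
|\alpha_j+2\gamma_j\ell_j'(t_j)|\leq2n\kappa^2E .
\]
Hence $|\gamma_j|\leq n\kappa^2E$ and $|\alpha_j|\leq10n^{5/2}\kappa^3E$. By \eqref{eq:w}, we have $B|\dot t_j|\leq|a_j\dot t_j|\leq7|\gamma_j|$ and $|\dot a_j|\leq7|\alpha_j|+Cn|\gamma_j|$. Summing over $j$ completes the proof.
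\end{proof}

To choose the channels that stay on, we use the maximal volume principle, in the form of the barycentric spanners of Awerbuch and Kleinberg \cite{AK}. They also show that a set $I$ as below can be found in polynomial time.

\begin{lemma}
\label{lem:rows}
Let $Z$ be a real matrix with $d$ columns and rank $d$. Let $Z_I$ be an invertible submatrix formed by a set $I$ of $d$ rows, such that no exchange of one row for another row of $Z$ more than doubles $|\det Z_I|$. Then $\|Zh\|_\infty\leq2d\,\|Z_Ih\|_\infty$ for all $h$. Such a set $I$ exists.
\end{lemma}

\begin{proof}
By Cramer's rule, every row of $Z$ is a combination of the rows of $Z_I$ with coefficients in $[-2,2]$. A set that maximizes $|\det Z_I|$ satisfies the hypothesis.
\end{proof}

\subsection{Noise-shaping quantization at the entropy rate}

The switched scheme is summarized below. The universal constant $C_*$ is chosen in the proof of Theorem \ref{thm:switch}, which also shows that each step is well defined for $\mu\in\calM_B$. Ties are broken by fixed rules, so that the encoder and decoder make the same choices.

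\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\noindent{\bf Parameters:}
\begin{itemize}\itemsep-0.2em
\item $p:=M$ and $G:=C_*MS^2n^2\Gamma^2(A/B)^2$,
\item $L_0:=\lceil\log_KG\rceil$ and $L:=L_0+\lfloor(2M-4nL_0)/(3S)\rfloor$.
\end{itemize}
\noindent{\bf Encoding stage}, using the recursion \eqref{eq:recursion} throughout:
\begin{itemize}\itemsep-0.2em
\item Quantize the first $4nL_0$ real samples with the cyclic schedule.
\item Apply $D_{L_0}$ to these digits, and let $\theta^0\in\R^{3S}$ describe its output.
\item Choose a set $I$ of $3S$ channels by applying Lemma \ref{lem:rows} to $Z:=dF^0(\theta^0)$.
\item Send the remaining samples, in cyclic order, to the channels in $I$.
\end{itemize}
\noindent{\bf Decoding stage:}
\begin{itemize}\itemsep-0.2em
\item Recompute $\theta^0$, $Z$ and $I$ from the first $4nL_0$ digits.
\item For $c\in I$, form $f_c$ and $v_c$ from the first $L$ indices of channel $c$. Set $v:=(v_c)_{c\in I}$ and $F(a,t):=\big(\Re\sum_ja_jf_c(t_j)\big)_{c\in I}$.
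\item Starting at $\theta^0$, apply the map $\Psi(\theta'):=\theta'-Z_I^{-1}(F(\theta')-v)$ a total of $\lceil L\log_2K\rceil$ times. Return the measure $\tilde\mu$ described by the last iterate.
\end{itemize}
\end{minipage}}
\medskip

The output of the encoder is an element of $\calA^M$, and no side information is transmitted.

\begin{theorem}
\label{thm:switch}
There is a universal constant $C_*$ with the following property. Let $K\geq2$, $n\geq S$ and $M\geq2nL_0$. For every $\mu\in\calM_B$, the output $\tilde\mu$ of the switched scheme has exactly $S$ atoms and satisfies
\begin{equation}
\label{eq:main}
\max\big(\calE_{\infty,2}(\mu,\tilde\mu),\ A^{-1}\calE_\Lip(\mu,\tilde\mu)\big)
\leq GK^{-L}\leq(KG)^{4/3}K^{-2M/(3n)} .
\end{equation}
\end{theorem}

\begin{proof}
Since $3SL\leq2M$, we have $L_0\leq L\leq p$, so \eqref{eq:eps} applies to both $L_0$ and $L$. Let $C_1\geq1$ be a constant for which Lemmas \ref{lem:coarse} and \ref{lem:jacobian} hold, and put $\rho:=24C_1S\Gamma\epsilon(L_0)$. As $\epsilon(L_0)\leq17MA/G$, we have
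\begin{equation}
\label{eq:rho}
\rho\leq\frac{408\,C_1B^2}{C_*Sn^2\Gamma A}.
\end{equation}
Because $r\geq1/(10\Gamma)$ and $B\leq A$, we can take $C_*$ large enough that $\rho\leq rB<B$.

\smallskip
{\it The rough estimate.} By Lemma \ref{lem:coarse} and the inequality $C_1\Gamma\epsilon(L_0)\leq\rho<B$, the output of $D_{L_0}$ has exactly $S$ atoms. After labeling the atoms of $\mu$ and lifting their locations to $\R$ accordingly, $\mu$ is described by a vector $\theta$ with $\|\theta-\theta^0\|\leq\rho$. Let $\calB$ be the closed ball of radius $\rho$ around $\theta$. All amplitudes of points in $\calB$ have modulus at most $2A$.

\smallskip
{\it Variation of the derivatives.} By \eqref{eq:w}, the first two derivatives of $wg_c$ are bounded by $Cn$ and $Cn^2$. For $\theta'\in\calB$ and $h=(\dot a,\dot t)$, it follows that
\[
\|(dF^0(\theta')-Z)h\|_\infty
\leq C\sum_j\Big(|\dot a_j|\frac{n\rho}B+|\dot t_j|\Big(n\rho+\frac{An^2\rho}B\Big)\Big)
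\leq\frac{Cn^2A\rho}{B^2}\|h\| .
\]
Next, consider any set $I$ of $3S$ channels and any $c\in I$. Each round, before or after the switch, uses at most $4n$ samples, so the indices sent to $c$ satisfy $k_l<4n(l+1)$. Since $|g_k'|\leq\pi k$, the tail $\psi_c:=f_c-wg_c=\sum_{l=L_0}^{L-1}\beta^{-l}g_{k_l}$ satisfies
\[
\|\psi_c\|_\infty+\|\psi_c'\|_\infty
\leq Cn\sum_{l\geq L_0}(l+1)\beta^{-l}
\leq Cn(L_0+1)\beta^{-L_0}
\leq\frac{Cn\,\epsilon(L_0)}A .
\]
Thus $|(dF_c(\theta')-dF^0_c(\theta'))h|\leq CnB^{-1}\epsilon(L_0)\|h\|$ on $\calB$. Here the set $I$, and with it the functions $f_c$, is held fixed when we differentiate. Altogether, there is a constant $C_2$, independent of $C_*$, such that $\omega:=C_2n^2AB^{-2}\rho$ satisfies
\begin{equation}
\label{eq:omega}
\|(dF^0(\theta')-Z)h\|_\infty\leq\omega\|h\|
\quad\text{and}\quad
\|(dF(\theta')-Z_I)h\|_\infty\leq\omega\|h\|
\qquad(\theta'\in\calB).
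\end{equation}
By \eqref{eq:rho}, we may enlarge $C_*$ so that $24C_1S\Gamma\omega\leq1$.

\smallskip
{\it The selected channels.} Lemma \ref{lem:jacobian} and \eqref{eq:omega} give $\|h\|\leq C_1\Gamma(\|Zh\|_\infty+\omega\|h\|)$, and hence $\|h\|\leq2C_1\Gamma\|Zh\|_\infty$. In particular, $Z$ has rank $3S$. For the set $I$ given by Lemma \ref{lem:rows}, we obtain
\begin{equation}
\label{eq:inverse}
\|h\|\leq12C_1S\Gamma\,\|Z_Ih\|_\infty .
\end{equation}

\smallskip
{\it The iteration.} The derivative of $\Psi$ is $Z_I^{-1}(Z_I-dF)$. By \eqref{eq:omega} and \eqref{eq:inverse}, it has norm at most $1/2$ on the convex set $\calB$. Also, $\|F(\theta)-v\|_\infty\leq\epsilon(L)$ by \eqref{eq:channel}. Therefore
\[
\|\Psi(\theta')-\theta\|\leq\tfrac12\|\theta'-\theta\|+12C_1S\Gamma\epsilon(L)\qquad(\theta'\in\calB).
\]
The last term is at most $\rho/2$, so all iterates remain in $\calB$. Since $K^{-L}\epsilon(L_0)\leq\epsilon(L)$, the final iterate $\tilde\theta$ satisfies
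\[
\|\tilde\theta-\theta\|\leq K^{-L}\rho+24C_1S\Gamma\epsilon(L)\leq48C_1S\Gamma\epsilon(L)\leq BGK^{-L},
\]
provided that $C_*\geq816\,C_1$.

As $\tilde\theta\in\calB$, each location is in error by at most $r$ and each amplitude by less than $B$. By \eqref{eq:5r}, $\tilde\mu$ has $S$ atoms and our labeling is optimal. Using \eqref{eq:match}, we see that both quantities on the left of \eqref{eq:main} are at most $\|\tilde\theta-\theta\|/B$. This proves the first inequality. The second follows from $K^{L_0}\leq KG$ and
\[
L\geq L_0+\frac{2M-4nL_0}{3n}-1=\frac{2M}{3n}-\frac{L_0}3-1 . \qedhere
\]
\end{proof}

\begin{remark}
The hypothesis $M\geq2nL_0$ holds whenever the right side of \eqref{eq:main} is at most $1$. The number $G$ is $M$ times a constant independent of $M$ and $K$. Hence $n=S$ gives the accuracy $O\big((MK)^{4/3}K^{-2M/(3S)}\big)$ and the exponent $2/(3S)$. For $n=\lfloor1/\Delta\rfloor$, we have $2M/(3n)\geq8\lambda/3$, and Lemma \ref{lem:kappa}(c) gives the last bound in Table \ref{table1}.
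\end{remark}

\section{Fundamental limits of quantization and noise shaping}
\label{sec:lower}

In this section we assume $S\Delta<1$ and $SB<A$, so that the locations and amplitudes in $\calM_B$ are free to vary. We state the lower bounds for $\calE_\Lip$ on $\calM_B$. They carry over to the larger class $\calM_0$, and to $\calE_{\infty,2}$ by the inequality following \eqref{eq:match}. Put
\[
a_*:=\frac{A/S+B}2,\qquad b_*:=\frac{A/S-B}2,\qquad \sigma:=\frac{1/S-\Delta}4,\qquad R_j:=\frac jS+[-\sigma,\sigma].
\]
The arcs $R_1,\dots,R_S$ have length at most $1/(2S)$ and mutual distances at least $\max(\Delta,1/(2S))$. We call $\sum_{j=1}^Sa_j\delta_{t_j}$ a {\it test measure} if $t_j\in R_j$ and $\big||a_j|-a_*\big|\leq b_*$ for all $j$. Every test measure belongs to $\calM_B$, and any two of them satisfy
\begin{equation}
\label{eq:test}
\calE_\Lip(\mu,\mu')\geq\max_j\,\max\Big(\frac{|a_j-a_j'|}{2S},\ B|t_j-t_j'|_\T\Big).
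\end{equation}
To see this, integrate $\big(\frac1{2S}-\dist(t,R_j)\big)_+$ and $\big(|t_j-t_j'|_\T-|t-t_j|_\T\big)_+$ against $\mu-\mu'$.

The first bound is the standard volume estimate. It shows that the exponent in Theorem \ref{thm:switch} is optimal.

\begin{theorem}
\label{thm:entropy}
There is $c>0$, depending only on $S,\Delta,A,B$, such that every scheme satisfies
\[
\sup_{\mu\in\calM_B}\calE_\Lip\big(\mu,D(Q(\calF_M\mu))\big)\geq c\,K^{-2M/(3S)} .
\]
\end{theorem}

\begin{proof}
Let $\epsilon$ be the supremum. The parameters with $|a_j-a_*|\leq b_*$ and $t_j\in R_j$ form a subset of $\R^{3S}$ of volume $(2\pi b_*^2\sigma)^S$. By \eqref{eq:test}, two of them with the same codeword satisfy $|a_j-a_j'|\leq4S\epsilon$ and $|t_j-t_j'|\leq2\epsilon/B$ for all $j$. Hence the parameters of one codeword lie in a set of volume $(64\pi S^2\epsilon^3/B)^S$. There are at most $K^{2M}$ codewords, so $\epsilon^3\geq b_*^2\sigma B(32S^2)^{-1}K^{-2M/S}$.
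\end{proof}

Now consider any quantizer that satisfies $y-q=Hu$ with a fixed invertible matrix $H$, and with $\max_k|u_k|\leq\delta$ for all inputs bounded by $A$. Its error $y-q$ lies in the symmetric convex body $\calU=H[-\delta,\delta]^{2M}$. The next theorem uses nothing else about the quantizer. In particular, $H$ need not be triangular, and it may be designed with knowledge of the class. The use of the Borsuk--Ulam theorem below follows the theory of widths (e.g.\ \cite{DHM}).

\begin{theorem}
\label{thm:barrier}
There is $c>0$, depending only on $S,\Delta,A,B$, with the following property. Let $M\geq2S$, $0<\eta\leq1$, and let $\calA\subseteq\C$ have $K^2$ elements. Let $\calU\subseteq\C^M$ be an origin-symmetric convex body such that $\calA^M+\calU$ contains the Euclidean ball of radius $A$ about the origin. Suppose that a decoder $D$ satisfies
\begin{equation}
\label{eq:robust}
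\calE_\Lip(\mu,D(q))\leq\epsilon
\quad\text{whenever}\quad
\mu\in\calM_B,\ \ q\in\calA^M,\ \ \calF_M\mu-q\in(1+\eta)\,\calU .
\end{equation}
Then $\epsilon\geq c\,\eta\,M^{-2}K^{-M/(2S)}$.
\end{theorem}

\begin{proof}
We first show that $\calU$ cannot be too thin in $4S$ directions. Let $N:=2M$ and $d:=4S$. By John's theorem, there is a centered ellipsoid $E\subseteq\R^N$ with $E\subseteq\calU\subseteq\sqrt NE$. Let $s_1\leq\dots\leq s_N$ be its semi-axes. The ball of radius $A$ is covered by $K^N$ translates of $\sqrt NE$. Projecting onto the span of the first $d$ axes and comparing volumes, we find $A^d\leq K^N(\sqrt Ns_d)^d$. That is,
\begin{equation}
\label{eq:axis}
s_d\geq A(2M)^{-1/2}K^{-M/(2S)} .
\end{equation}
Every vector that is orthogonal to the first $d-1$ axes and has length at most $s_d$ belongs to $\calU$.

We next find two test measures whose data differ by such a vector. Set
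\[
\tau:=\min(\sigma,\,b_*/a_*,\,1/18)\,\eta\,M^{-2}K^{-M/(2S)} .
\]
Let $\Sigma$ be the set of $(\alpha,\gamma)\in\C^S\times\C^S$ with $\max(\|\alpha\|_\infty,\|\gamma\|_\infty)=1$. It is the unit sphere of a norm on $\R^d$. For $(\alpha,\gamma)\in\Sigma$, let $\zeta_j:=\gamma_j/|\gamma_j|$, with $\zeta_j:=1$ if $\gamma_j=0$, and define the test measures
\[
\mu_\pm:=\sum_{j=1}^Sa_*(\zeta_j\pm\tau\alpha_j)\,\delta_{j/S\pm\tau|\gamma_j|}.
\]
The $k$-th complex entry of $Y(\alpha,\gamma):=\calF_M(\mu_+-\mu_-)$ is
\[
2a_*\sum_{j=1}^Se_k(j/S)\Big(\tau\alpha_j\cos(2\pi k\tau|\gamma_j|)-i\zeta_j\sin(2\pi k\tau|\gamma_j|)\Big).
\]
Although $\zeta_j$ is discontinuous at $\gamma_j=0$, the sine vanishes there. Hence $Y$ is continuous and odd on $\Sigma$. Since $Sa_*\leq A$, each entry has modulus at most $2A\tau(1+2\pi k)\leq4\pi AM\tau$. By \eqref{eq:axis} and the inequality $4\pi\sqrt2<18$,
\[
\|Y(\alpha,\gamma)\|_2\leq4\pi AM^{3/2}\tau\leq\eta s_d .
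\]

The Borsuk--Ulam theorem states that every continuous odd map $\Sigma\to\R^{d-1}$ has a zero. Apply it to the coordinates of $Y$ along the first $d-1$ axes of $E$. At the resulting point of $\Sigma$, we have $\calF_M(\mu_+-\mu_-)\in\eta\,\calU$.

It remains to find a common codeword. The vector $\calF_M\mu_-$ has entries of modulus at most $A$, but it may lie outside the Euclidean ball of radius $A$. Here we use the standing assumption, made before the theorem, that $\calU$ contains the quantization error of every input bounded by $A$. This gives $q\in\calA^M$ with $\calF_M\mu_--q\in\calU$. By convexity, $\calF_M\mu_+-q\in(1+\eta)\,\calU$, so \eqref{eq:robust} applies to both measures. By \eqref{eq:test},
\[
2\epsilon\geq\calE_\Lip(\mu_+,\mu_-)\geq\max_j\,\max\Big(\frac{a_*\tau|\alpha_j|}S,\ 2B\tau|\gamma_j|\Big)\geq\frac{B\tau}S . \qedhere
\]
\end{proof}

To be explicit, the full stability hypothesis of Theorem \ref{thm:barrier} is
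\[
\{y\in\C^M\colon\|y\|_\infty\leq A\}\subseteq\calA^M+\calU ,
\]
which includes the covering of the Euclidean ball. It is the conclusion of \cite[Lemma 2.1]{GL}, and it holds for the cyclic schedule by Section \ref{sec:beta}. Condition \eqref{eq:robust} asks the decoder to remain accurate when the state variable exceeds its nominal bound by a factor $1+\eta$. Any analysis that bounds the error by a multiple of a power of $\|u\|_\infty$, such as the one in \cite[Section 2.3]{GL}, provides this margin. By \eqref{eq:margin}, the scheme of Theorem \ref{thm:fixed} has it with $\eta=1$, and the switched scheme tolerates the same overshoot.

We conclude that the best exponent for stable fixed noise shaping with a margin is exactly $1/(2S)$, on both $\calM_0$ and $\calM_B$, even if $\eta$ is allowed to tend to zero subexponentially in $M$. On $\calM_B$, the best exponent over all schemes is exactly $2/(3S)$, and one switch suffices to attain it.

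\begin{remark}
We have not optimized the polynomial factors. Theorem \ref{thm:barrier} does not cover decoders that rely on the exact boundaries of the quantization cells. The switched scheme uses the lower bound $B$ to detect all atoms in its first stage, and we do not know the best exponent that adaptive schedules can achieve on $\calM_0$.
\end{remark}

\end{document}
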